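\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\mathtoolsset{showonlyrefs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Sharp Strong Log-Concavity Constant of Chernoff's Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

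\begin{abstract}
Let $f$ denote Chernoff's density. Zhang and Zhou (2026) showed that $-(\log f)''$ has a positive infimum, without identifying it. We prove that $-(\log f)''$ is strictly convex, so that the infimum is attained at the origin. This establishes the conjecture of Balabdaoui and Wellner (2014) in its sharp form. It also answers their question on van Zwet's convex ordering, and it shows that Chernoff's distribution is sub-Gaussian with its own variance as parameter.
\end{abstract}

\section{Introduction}

Chernoff's distribution is the law of
\begin{equation}
    Z=\argmax_{t\in\R}\{W(t)-t^2\},
\end{equation}
where $W$ is a standard Brownian motion on $\R$ that vanishes at the origin. It was found in~\cite{Chernoff1964} as the limit law of a mode estimator, and it is the typical pointwise limit in the estimation of monotone functions~\citep{GroeneboomWellner2001}. Write $f$ and $F$ for its density and distribution function. Balabdaoui and Wellner~\citep{BalabdaouiWellner2014} showed that $f$ is log-concave. On numerical grounds they proposed, as their Conjecture~3.1, the sharp bound
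\begin{equation}\label{eq:conjecture}
    -(\log f)''(x)\ge-(\log f)''(0)=3.4052\ldots,\qquad x\in\R.
\end{equation}
Zhang and Zhou~\citep{ZhangZhou2026} recently proved the qualitative part of this conjecture: the left side exceeds $4|x|$ and is bounded away from zero. Their uniform lower bound comes from compactness, so it gives neither the value nor the location of the minimum. Here we prove~\eqref{eq:conjecture}.

By the work of Chernoff~\citep{Chernoff1964} and Groeneboom~\citep{Groeneboom1989} (see also~\cite{GroeneboomLalleyTemme2015}),
\begin{equation}\label{eq:factorization}
    f(x)=\frac12\,g(x)g(-x),\qquad
    \int_{\R}e^{sx}g(x)\dd x=\frac{2^{1/3}}{\Ai(2^{-1/3}s)},\qquad \Re(s)>-2^{1/3}a_1,
\end{equation}
where $-a_1>-a_2>\cdots$ are the zeros of the Airy function $\Ai$. As in~\cite{ZhangZhou2026}, we consider the two curvatures
\begin{equation}\label{eq:v-kappa}
    v(x):=-(\log g)''(x),\qquad \kappa(x):=-(\log f)''(x)=v(x)+v(-x).
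\end{equation}

\begin{theorem}\label{thm:main}
The one-sided curvature $v$ satisfies
\begin{equation}\label{eq:v-main}
    v''(x)>0\quad\text{and}\quad 0<v'(x)<4,\qquad x\in\R.
\end{equation}
Consequently, $\kappa$ is strictly convex and
\begin{equation}\label{eq:kappa-main}
    \max\{\kappa(0),4|x|\}<\kappa(x)<\kappa(0)+4|x|,\qquad x\ne0.
\end{equation}
In particular, \eqref{eq:conjecture} holds, and the optimal strong log-concavity constant of $f$ is
\begin{equation}\label{eq:constant}
    \inf_{x\in\R}\kappa(x)=\kappa(0)=2^{5/3}\,\frac{I_1^2-I_0I_2}{I_0^2},
    \qquad I_j:=\int_{\R}\frac{(it)^j}{\Ai(it)}\dd t.
\end{equation}
\end{theorem}

The theorem yields three sharp comparisons with the standard normal distribution function $\Phi$. The first is the form in which the conjecture is stated in~\cite{BalabdaouiWellner2014}. The second answers a question in Section~4 of that paper about the ordering of van Zwet~\citep{vanZwet1964}.

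\begin{corollary}\label{cor:gaussian}
Let $\sigma_0:=\kappa(0)^{-1/2}$.
\begin{enumerate}
\item[(i)] For $\sigma>0$, the function $f(x)e^{x^2/(2\sigma^2)}$ is log-concave if and only if $\sigma\ge\sigma_0$.
\item[(ii)] The function $\Phi^{-1}\circ F$ is convex on $[0,\infty)$. Hence the transport map $F^{-1}\circ\Phi$ has Lipschitz constant exactly $1/(\sqrt{2\pi}f(0))$.
\item[(iii)] For every $s\in\R$, we have $\E e^{sZ}\le\exp(s^2\Var(Z)/2)$.
\end{enumerate}
\end{corollary}

The idea of the proof is to compare $g$ with $e^{-P}$, where $P$ is a cubic Taylor polynomial of $-\log g$. If $v''$ vanished at the point of expansion, then $e^{-P}-g$ would have a zero of order five. Section~\ref{sec:kernel} collects the facts about $g$ that we need, and Section~\ref{sec:zeros} bounds the number of zeros of a mixture of translates of $g$. In Section~\ref{sec:identity} we write $e^{-P}$ as such a mixture, with an explicit Airy function as its weight. As long as the argument of this Airy function stays above $-a_2$, there can be at most four zeros. Section~\ref{sec:comparison} derives this fact together with two further comparison inequalities. In Section~\ref{sec:proof} these inequalities propagate the condition on the argument from $+\infty$ to the whole line.

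Balabdaoui and Wellner had observed that convexity of $v$ would imply their conjecture. They suggested proving it first for finite sums of exponential variables, and verified the case of two summands. Such a statement fails for general rates (Remark~\ref{rem:general-rates}), and our proof uses the Airy function in an essential way. We rely on their observation that $g$ is totally positive. The bounds $v>0$ and $v(x)\ge4x$ of~\cite{ZhangZhou2026}, the second of which was derived there from an identity of Menon and Srinivasan~\citep{MenonSrinivasan2010}, are recovered along the way.

\paragraph{AI Usage.}
The proofs and the text of this note were produced by an AI model. No computer calculation enters the argument. Its only numerical input is the pair of tabulated bounds $a_1<2.34$ and $a_2>4$. The decimal value in~\eqref{eq:conjecture} is quoted from~\cite{BalabdaouiWellner2014} and is not used.

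\section{The reciprocal-Airy kernel and its right tail}\label{sec:kernel}

We write $D$ for differentiation and $x_\pm=\max\{\pm x,0\}$. The letter $C$ denotes positive constants that may change from line to line. It is convenient to rescale, by setting
\begin{equation}
    G(x):=2^{-2/3}g(2^{-1/3}x),\qquad \psi:=-\log G.
\end{equation}
(Corollary~\ref{cor:positive} below confirms that $G>0$ everywhere.) Then
\begin{equation}\label{eq:scaling}
    \int_{\R}e^{sx}G(x)\dd x=\frac1{\Ai(s)}\quad(\Re(s)>-a_1),
    \qquad v(x)=2^{2/3}\psi''(2^{1/3}x).
\end{equation}

The following facts are in~\cite[Chapter~9]{NIST2010}. The zeros of $\Ai$ are negative and simple, with $a_1=2.3381\ldots$, $a_2=4.0879\ldots$ and $a_j\asymp j^{2/3}$. If $\Gamma$ is the contour from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ along two rays through the origin, then
\begin{equation}\label{eq:airy-contour}
    \Ai(s)=\frac1{2\pi i}\int_\Gamma e^{z^3/3-sz}\dd z.
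\end{equation}
As $s\to\infty$ with $|\arg s|\le 3\pi/4$,
\begin{equation}\label{eq:airy-asymptotic}
    \Ai(s)=\frac{e^{-\frac23s^{3/2}}}{2\sqrt\pi\,s^{1/4}}\bigl(1+O(|s|^{-3/2})\bigr),
\end{equation}
and for $s>0$ the leading term is an upper bound for $\Ai(s)>0$. In particular, the inversion formula
\begin{equation}\label{eq:inversion}
    G(x)=\frac1{2\pi i}\int_{\Re(s)=c}\frac{e^{-sx}}{\Ai(s)}\dd s,\qquad c>-a_1,
\end{equation}
shows that $G$ is entire and that each of its derivatives is bounded on $\R$.

With $d:=-\Ai'(0)/\Ai(0)$, the Hadamard product~\citep[Proposition~2.1]{BalabdaouiWellner2014} states that
\begin{equation}\label{eq:hadamard}
    A_N(s):=\Ai(0)e^{-ds}\prod_{j=1}^N\Bigl(1+\frac s{a_j}\Bigr)e^{-s/a_j}\longrightarrow\Ai(s)
\end{equation}
locally uniformly. Let $X_1,X_2,\ldots$ be independent exponential variables with rates $a_1,a_2,\ldots$, and put
\begin{equation}\label{eq:series}
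    Y_N:=d+\sum_{j=1}^N\Bigl(\frac1{a_j}-X_j\Bigr).
\end{equation}
This martingale converges almost surely and in $L^2$ to a variable $Y$. Since $\E e^{sY_N}=\Ai(0)/A_N(s)$ for $\Re(s)>-a_1$, the density of $Y$ is $\Ai(0)G$. This is the random series used in~\cite{BalabdaouiWellner2014,ZhangZhou2026}.

The leading behavior of $G$ at $+\infty$ is due to Groeneboom~\citep{Groeneboom1989}. We need to differentiate it, so we prove it in a complex sector.

\begin{lemma}[Right tail]\label{lem:tail}
As $x\to+\infty$,
\begin{equation}\label{eq:tail}
    \psi'(x)=x^2-\frac{1+o(1)}x,\qquad
    \psi''(x)=2x+\frac{1+o(1)}{x^2},\qquad
    \psi'''(x)=2-\frac{2+o(1)}{x^3}.
\end{equation}
Moreover, for each $j\ge0$ there is a constant $C_j$ such that
\begin{equation}\label{eq:derivative-bound}
    |G^{(j)}(x)|\le C_je^{-x_+^3/4},\qquad x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
For real $t$, let $S(t):=\frac23(1+it)^{3/2}-(1+it)+\frac13$. Then $S(t)=-t^2/4+O(|t|^3)$ near zero, and $S(t)\sim\frac23e^{\pm3\pi i/4}|t|^{3/2}$ as $t\to\pm\infty$. Also $\Re S'(t)=-\Im(1+it)^{1/2}$ has the sign of $-t$, so $\Re S(t)<0$ for $t\ne0$. Hence $-\Re S(t)$ and $|S(t)|$ are both comparable to $\min\{t^2,|t|^{3/2}\}$. It follows that, for some $\delta\in(0,\pi/8)$,
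\begin{equation}\label{eq:phase}
    \Re\bigl(z^3S(t)\bigr)\le-\delta|z|^3\min\{t^2,|t|^{3/2}\},\qquad |\arg z|\le\delta.
\end{equation}
For real $z>1$, formula~\eqref{eq:inversion} with $c=z^2$ and the expansion~\eqref{eq:airy-asymptotic} give
\begin{equation}
    G(z)=\frac{z^2}{2\pi}\int_{\R}\frac{e^{-z^3(1+it)}}{\Ai(z^2(1+it))}\dd t
    =\frac{z^{5/2}e^{-z^3/3}}{\sqrt\pi}\int_{\R}(1+it)^{1/4}e^{z^3S(t)}\bigl(1+O(|z|^{-3})\bigr)\dd t.
\end{equation}
By~\eqref{eq:phase} and analytic continuation, both equalities persist for $|z|>1$ and $|\arg z|<\delta$. Substitute $t=|z|^{-3/2}w$. By dominated convergence, the last integral is asymptotic to $\sqrt{4\pi}\,z^{-3/2}$, uniformly in the sector. Thus
\begin{equation}
    G(z)=2ze^{-z^3/3}(1+o(1)),\qquad z\to\infty,\quad|\arg z|<\delta.
\end{equation}
Cauchy's estimates for $\psi(z)-z^3/3+\log(2z)=o(1)$, on discs about $x$ with radius proportional to $x$, give~\eqref{eq:tail}. Cauchy's estimates for $G$ on discs of radius one give~\eqref{eq:derivative-bound} for large $x$. For the remaining $x$, use the boundedness of $G^{(j)}$.
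\end{proof}

\section{Repeated peeling and zero counting}\label{sec:zeros}

For a smooth function $u$, define
\begin{equation}
    u_0:=u,\qquad u_N:=\prod_{j=1}^N\Bigl(1-\frac D{a_j}\Bigr)u.
\end{equation}
Comparing Laplace transforms shows that $\Ai(0)G_N$ is the density of $Y+X_1+\cdots+X_N$. In other words, $G_N\ge0$ is obtained by removing the first $N$ exponentials from the random series. The case $N=1$ is the peeling step of~\cite{ZhangZhou2026}.

We use two classical results on total positivity. First, Schoenberg's theorem~\citep{Schoenberg1951} says that if the reciprocal of the Laplace transform of a continuous density $\Lambda$ has the form $e^{bs}\prod_j(1+b_js)e^{-b_js}$, with real parameters and $0<\sum_jb_j^2<\infty$, then the kernel $\Lambda(x-y)$ is totally positive. This applies to every $\Ai(0)G_N$. Second, totally positive kernels diminish variation~\citep[Chapter~5]{Karlin1968}. Thus, for $y_1<\cdots<y_r$,
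\begin{equation}\label{eq:vd}
    x\mapsto\sum_{i=1}^rc_iG_N(x-y_i)\ \text{ has no more sign changes than }(c_1,\ldots,c_r).
\end{equation}
The next lemma passes from sign changes to zeros counted with multiplicity. Arguments of this kind go back to Hirschman and Widder~\citep{HirschmanWidder1955}.

\begin{lemma}[Repeated peeling]\label{lem:rolle}
Let $u\not\equiv0$ be real analytic on $\R$, and assume that $u$ and each of its derivatives are bounded on $[0,\infty)$. If every $u_N$ has at most $n$ sign changes, then every $u_N$ has at most $n$ real zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:rolle-step}
    u_{N+1}(x)=-a_{N+1}^{-1}e^{a_{N+1}x}D\bigl(e^{-a_{N+1}x}u_N(x)\bigr),
    \qquad \lim_{x\to+\infty}e^{-a_{N+1}x}u_N(x)=0.
\end{equation}
By induction, no $u_N$ vanishes identically, and so none vanishes on an interval.

Suppose that $u_N$ has zeros $z_1<\cdots<z_r$ of multiplicities at least $k_1,\ldots,k_r\ge1$, where $\sum_ik_i=n+1$. Put $z_{r+1}=+\infty$. By~\eqref{eq:rolle-step}, the function $u_{N+1}$ takes both signs in each of the $r$ intervals $(z_i,z_{i+1})$. It also vanishes to order at least $k_i-1$ at $z_i$. So $u_{N+1}$ again has $n+1$ zeros, and each of the new ones is counted only once. After at most $n$ such steps we reach a function with $n+1$ distinct zeros. One further step produces $n+1$ sign changes, contrary to the assumption.
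\end{proof}

As a first application we recover the strict positivity proved in~\cite{ZhangZhou2026}.

\begin{corollary}\label{cor:positive}
We have $G>0$ and $\psi''>0$ on $\R$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:rolle} with $u=G$ and $n=0$ gives $G>0$. Next fix $s\in\R$ and let $u=G'+sG$, which is not identically zero because $G$ is integrable. The function $u_N$ is the pointwise limit of $\{G_N(x+\eta)-(1-s\eta)G_N(x)\}/\eta$ as $\eta\downarrow0$. By~\eqref{eq:vd} it has at most one sign change. Hence $u=(s-\psi')G$ has no double zero. Since $s$ is arbitrary, $\psi''$ never vanishes, and it is positive by~\eqref{eq:tail}.
\end{proof}

Call a locally finite signed measure $\mu$ on $\R$ \emph{admissible} if $\int e^{-y_-^3/6}|\mu|(\mathrm{d}y)<\infty$, and write $(G*\mu)(x)=\int G(x-y)\mu(\mathrm{d}y)$. We say that $\mu$ has at most $n$ sign changes if $\R$ can be partitioned into at most $n+1$ intervals, on each of which $\mu$ is nonnegative or nonpositive. Single points count as intervals. Subtracting a point mass therefore adds at most two sign changes.

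\begin{proposition}\label{prop:zeros}
Let $\mu$ be admissible with at most $n$ sign changes, and suppose that $u=G*\mu$ is real analytic and not identically zero. Then every $u_N$, $N\ge0$, has at most $n$ real zeros, counted with multiplicity.
\end{proposition}

\begin{proof}
By~\eqref{eq:derivative-bound}, we have $|G^{(j)}(x-y)|\le Ce^{-y_-^3/6}$ uniformly for $x$ in any right half-line. So we may differentiate under the integral sign. This shows that each derivative of $u$ is bounded on $[0,\infty)$ and that $u_N=G_N*\mu$.

Restrict $\mu$ to a large bounded interval, refine its sign partition into short intervals, and move the mass of each short interval to one of its points. This exhibits $u_N$ as a pointwise limit of sums as in~\eqref{eq:vd} whose coefficients have at most $n$ sign changes. Hence $u_N$ has at most $n$ sign changes, and Lemma~\ref{lem:rolle} applies.
\end{proof}

\section{An Airy convolution identity for cubic exponents}\label{sec:identity}

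Convolution with $G$ is formally inverted by the operator $\Ai(-D)$, in the manner of~\cite{HirschmanWidder1955}. On the exponential of a cubic, this operator can be evaluated in closed form. Such functions grow very fast at $-\infty$, so we justify the inversion directly.

\begin{lemma}[Cubic deconvolution]\label{lem:cubic}
Let $0<\theta<1$, $\eps=1-\theta$ and $m\in\R$. Define
\begin{equation}\label{eq:nu}
    \nu_{\theta,m}(y):=\eps^{-1/3}
    \exp\left(-\frac{\theta(1+\theta)y^3}{3\eps^2}-\frac{my}{\eps}\right)
    \Ai\left(\eps^{-1/3}\Bigl(m+\frac{\theta y^2}{\eps}\Bigr)\right).
\end{equation}
Then $\nu_{\theta,m}(y)\dd y$ is admissible, and
\begin{equation}\label{eq:cubic-identity}
    e^{-\theta x^3/3-mx}=\int_{\R}G(x-y)\,\nu_{\theta,m}(y)\dd y,\qquad x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Write $h(x)=e^{-\theta x^3/3-mx}$ and $\nu=\nu_{\theta,m}$. By~\eqref{eq:airy-asymptotic},
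\begin{equation}
    \log|\nu(y)|\le-\Re\left(\frac{\theta}{3(1\mp\sqrt\theta)^2}\right)y^3+O(|y|),\qquad y\to\pm\infty,
\end{equation}
uniformly for $\theta$ in a small complex neighborhood of any point of $(0,1)$. For $0<\theta<1$ we have $\theta/\{3(1+\sqrt\theta)^2\}<1/12$. This proves admissibility, and it shows that the right side of~\eqref{eq:cubic-identity} is real analytic in $\theta\in(0,1)$. It therefore suffices to prove~\eqref{eq:cubic-identity} for all sufficiently small $\theta>0$.

The substitution $z=\theta y/\eps+\eps^{-1/3}w$ gives
\begin{equation}
    \frac{z^3}3-\frac{\theta(y+z)^3}3-m(y+z)
    =\frac{w^3}3-\eps^{-1/3}\Bigl(m+\frac{\theta y^2}\eps\Bigr)w
     -\frac{\theta(1+\theta)y^3}{3\eps^2}-\frac{my}\eps.
\end{equation}
Translating the contour and using~\eqref{eq:airy-contour}, we obtain
\begin{equation}\label{eq:nu-series}
    \nu(y)=\frac1{2\pi i}\int_\Gamma e^{z^3/3}h(y+z)\dd z
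    =\sum_{n=0}^\infty(-1)^n\frac{\Ai^{(n)}(0)}{n!}\,h^{(n)}(y).
\end{equation}
For the second equality, expand $h(y+z)$ in powers of $z$. Termwise integration is allowed because $|e^{z^3/3}|=e^{-|z|^3/3}$ on $\Gamma$, while the Taylor series is majorized by $\exp\{\theta|z|^3/3+O(1+|z|^2)\}$.

Now write $A_N(s)=\sum_n\alpha_{N,n}s^n$, and let $c_N=d+\sum_{j\le N}1/a_j$. Define
\begin{equation}
    \nu^{[N]}(y):=\sum_{n=0}^\infty(-1)^n\alpha_{N,n}h^{(n)}(y)=\Ai(0)\,h_N(y+c_N).
\end{equation}
The two expressions agree by Taylor's formula, since $h$ is entire. If $w$ and $w'$ are bounded on right half-lines, integration by parts gives $\E\bigl[(w-w'/a_j)(x+X_j)\bigr]=w(x)$. Applying this $N$ times yields
\begin{equation}\label{eq:finite-inversion}
    \E\,\nu^{[N]}(x-Y_N)=\Ai(0)\,h(x).
\end{equation}

We next bound $\nu^{[N]}$ uniformly in $N$. The inequality $|(1+w)e^{-w}|\le\exp(2\min\{|w|,|w|^2\})$ and $a_j\asymp j^{2/3}$ give $|A_N(s)|\le C\exp(C|s|^{3/2})$, with $C$ independent of $N$. By Cauchy's estimate on $|s|=n^{2/3}$, there is an absolute constant $B$ such that
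\begin{equation}
    n!\,|\alpha_{N,n}|\le C\,(Bn^{1/3})^n.
\end{equation}
By Young's inequality, there is an absolute constant $B_1$ such that, for real $y$ and $|z|=r$,
\begin{equation}
    |h(y+z)|\le C\exp\Bigl(-\frac{\theta y^3}3+\frac{\theta|y|^3}6+B_1\theta r^3\Bigr)
    \le C\exp\Bigl(\frac{\theta y_-^3}2+B_1\theta r^3\Bigr),
\end{equation}
where $C$ depends only on $\theta$ and $m$. Take $\theta\le1/8$ so small that $64B^3B_1\theta\le\log2$. Cauchy's estimate for $h^{(n)}(y)$ with $r=4Bn^{1/3}$ then gives
\begin{equation}
    |\alpha_{N,n}h^{(n)}(y)|\le C\,2^{-n}e^{y_-^3/16},\qquad N,n\ge0.
\end{equation}
Hence $|\nu^{[N]}(y)|\le Ce^{y_-^3/16}$. Also $\nu^{[N]}\to\nu$ locally uniformly, by~\eqref{eq:hadamard} and~\eqref{eq:nu-series}.

Finally, $Y_N=\E[Y\mid X_1,\ldots,X_N]$, so Jensen's inequality and~\eqref{eq:derivative-bound} give
\begin{equation}
    \E\bigl|\nu^{[N]}(x-Y_N)\bigr|^2\le C\,\E e^{(Y_N-x)_+^3/8}\le C\,\E e^{(Y-x)_+^3/8}<\infty.
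\end{equation}
We may thus pass to the limit in~\eqref{eq:finite-inversion}. The result is $\E\,\nu(x-Y)=\Ai(0)h(x)$, which is~\eqref{eq:cubic-identity}.
\end{proof}

The boundary case $\theta=1$ supplies a second family of comparison functions.

\begin{corollary}\label{cor:boundary}
Let $K(t):=(4\pi t)^{-1/2}e^{t^3/12}$ for $t>0$. For all $c,x\in\R$,
\begin{equation}\label{eq:boundary-identity}
    (x+c)e^{-x^3/3}=\frac12G(x)+\int_0^\infty\Bigl(c-\frac t2\Bigr)K(t)\,G(x+t)\dd t.
\end{equation}
\end{corollary}

\begin{proof}
Fix $m>0$ and let $\theta\uparrow1$, with $\theta\ge1/2$. Put $q=\theta y^2+\eps m$, so that the Airy function in~\eqref{eq:nu} has argument $\eps^{-4/3}q>0$. By~\eqref{eq:airy-asymptotic} and the bound following it,
\begin{equation}\label{eq:nu-upper}
    0<\nu_{\theta,m}(y)\le\frac{q^{-1/4}}{2\sqrt\pi}
    \exp\left(-\frac{\theta(1+\theta)y^3+3\eps my+2q^{3/2}}{3\eps^2}\right),
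\end{equation}
and the ratio of the two sides tends to one for each $y\ne0$. For $y>0$, the right side tends to zero and is at most $Cy^{-1/2}e^{-y^3/6}$. For $y=-t<0$, write
\begin{equation}
    q^{3/2}=\theta^{3/2}t^3+\frac32\theta^{1/2}t\eps m+R,\qquad 0\le R\sim\frac{3\eps^2m^2}{8t}.
\end{equation}
The exponent in~\eqref{eq:nu-upper} is then
\begin{equation}
    \frac{\theta t^3}{3(1+\sqrt\theta)^2}+\frac{mt}{1+\sqrt\theta}-\frac{2R}{3\eps^2}
    \longrightarrow\frac{t^3}{12}+\frac{mt}2-\frac{m^2}{4t},
\end{equation}
and it never exceeds $t^3/12+mt$. Dominated convergence in~\eqref{eq:cubic-identity} gives
\begin{equation}\label{eq:volterra}
    e^{-x^3/3-mx}=\int_0^\infty K(t)\,e^{mt/2-m^2/(4t)}\,G(x+t)\dd t,\qquad m>0.
\end{equation}
Letting $m\downarrow0$ shows that $e^{-x^3/3}=\int_0^\infty K(t)G(x+t)\dd t$. Differentiating~\eqref{eq:volterra} in $m$ gives
\begin{equation}
    xe^{-x^3/3-mx}=\int_0^\infty\Bigl(\frac m{2t}-\frac t2\Bigr)K(t)\,e^{mt/2-m^2/(4t)}\,G(x+t)\dd t.
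\end{equation}
The probability densities $m(4\pi t^3)^{-1/2}e^{-m^2/(4t)}$ on $(0,\infty)$ concentrate at zero as $m\downarrow0$, and $e^{t^3/12+mt/2}G(x+t)$ is bounded uniformly in $t\ge0$ and $0<m\le1$. So the term containing $m/(2t)$ tends to $G(x)/2$. This proves~\eqref{eq:boundary-identity} for $c=0$. The general case follows by adding $c$ times the identity for $e^{-x^3/3}$.
\end{proof}

\begin{remark}[Relation to first-passage equations]
Equations~\eqref{eq:boundary-identity} and~\eqref{eq:volterra} are of the same type as the classical Volterra equations for Brownian first-passage densities, here for a parabolic boundary; see Peskir~\citep{Peskir2002} and Jaimungal, Kreinin and Valov~\citep{JaimungalKreininValov2009}. The comparison with Taylor polynomials requires the range $\theta<1$ of Lemma~\ref{lem:cubic}.
\end{remark}

\section{Comparison at a point of contact}\label{sec:comparison}

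From now on, $\theta$ and $m$ denote the parameters of the cubic Taylor polynomial of $\psi$. That is, we define the functions
\begin{equation}\label{eq:parameters}
    \theta:=\frac{\psi'''}2,\qquad \tau:=(1-\theta)^{1/3},\qquad m:=\psi'-\frac{(\psi'')^2}{4\theta},
\end{equation}
the last two on the set where $0<\theta<1$. We call a point $\xi\in\R$ \emph{good} if
\begin{equation}\label{eq:good}
    0<\theta(\xi)<1\quad\text{and}\quad m(\xi)>-4\tau(\xi).
\end{equation}
The good points form an open set. In the proofs of this section, $\theta$, $\tau$, $m$ and the derivatives of $\psi$ are evaluated at $\xi$.

\begin{proposition}\label{prop:contact}
If $\xi$ is good, then $\psi^{(4)}(\xi)>0$ and $m(\xi)>-a_1$.
\end{proposition}

\begin{proof}
Let $P$ be the cubic Taylor polynomial of $\psi$ at $\xi$. Its inflection point is $x_0=\xi-\psi''/(2\theta)$, which lies to the left of $\xi$ by Corollary~\ref{cor:positive}. We have
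\begin{equation}
    P(x)=P(x_0)+m(x-x_0)+\frac\theta3(x-x_0)^3.
\end{equation}
By Lemma~\ref{lem:cubic},
\begin{equation}
    u:=e^{-P}-G=G*\mu,\qquad \mu:=e^{-P(x_0)}\nu_{\theta,m}(y-x_0)\dd y-\delta_0.
\end{equation}
The argument of the Airy function in~\eqref{eq:nu} is a quadratic polynomial with minimum $m/\tau>-4>-a_2$. So $\nu_{\theta,m}$ can change sign only where this quadratic equals $-a_1$, which happens at most twice. Hence $\mu$ has at most four sign changes. By Proposition~\ref{prop:zeros}, each of $u$ and $u_1$ has at most four real zeros, counted with multiplicity.

By construction, $u$ vanishes to order at least four at $\xi$. The order is therefore exactly four, and $u$ has no other zero. Since $u(x)\to+\infty$ as $x\to-\infty$, it follows that
\begin{equation}
    0<u^{(4)}(\xi)=G(\xi)\,\psi^{(4)}(\xi).
\end{equation}

For the second claim, consider
\begin{equation}
    u_1=\Bigl(1+\frac{P'}{a_1}\Bigr)e^{-P}-G_1.
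\end{equation}
It has a triple zero at $\xi$. It has another zero in $(\xi,\infty)$, by Rolle's theorem for $e^{-a_1x}u(x)$. Thus it has no zero in $(-\infty,\xi)$. Since $u_1(x)\to+\infty$ as $x\to-\infty$, we conclude that $u_1(x_0)>0$. As $P'(x_0)=m$ and $G_1\ge0$, this gives $1+m/a_1>0$.
\end{proof}

The bound $m>-a_1$ is stronger than the second condition in~\eqref{eq:good} unless $\tau$ is small. For small $\tau$ we use the functions of Corollary~\ref{cor:boundary}. Put
\begin{equation}
    \beta(t):=t^2+\frac2t,\qquad t>0.
\end{equation}
This function is convex, with minimum $\beta(1)=3$.

\begin{lemma}\label{lem:second-contact}
Suppose that $\xi\in\R$ and $t>0$ satisfy
\begin{equation}\label{eq:t-equation}
    \frac14\bigl(\psi''(\xi)-t^2\bigr)^2-t=\psi'(\xi).
\end{equation}
Then $\psi''(\xi)<\beta(t)$ and $1-\theta(\xi)<t^3$.
\end{lemma}

\begin{proof}
Set $w=(\psi''-t^2)/2$, $x_0=\xi-w$ and $c=1/t-w$. Define
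\begin{equation}
    h(x):=\gamma\,(x-x_0+c)\,e^{-(x-x_0)^3/3}.
\end{equation}
The linear factor equals $1/t$ at $\xi$, so we can choose $\gamma>0$ with $h(\xi)=G(\xi)$. The first three derivatives of $-\log h$ at $\xi$ are
\begin{equation}
    w^2-t=\psi',\qquad 2w+t^2=\psi'',\qquad 2-2t^3.
\end{equation}
Hence $u:=h-G$ vanishes to order at least three at $\xi$, and $u'''(\xi)=2G(\xi)(\theta-1+t^3)$. Also $u(x)\to-\infty$ as $x\to-\infty$. By Corollary~\ref{cor:boundary}, $u=G*\mu$ for the admissible measure
\begin{equation}
    \mu:=\frac\gamma2\,\delta_{x_0}+\frac\gamma2\,(y-x_0+2c)\,K(x_0-y)\,\ind_{\{y<x_0\}}\dd y-\delta_0.
\end{equation}

If $c\le0$, then $\mu$ is nonpositive outside $\{x_0\}$, so it has at most two sign changes. By Proposition~\ref{prop:zeros}, this is incompatible with the triple zero of $u$. Thus $c>0$, which is the inequality $\psi''<\beta(t)$.

Now $\mu+\delta_0$ is nonpositive on $(-\infty,x_0-2c]$ and nonnegative on the complement, so $\mu$ has at most three sign changes. The zero of $u$ at $\xi$ therefore has order exactly three, and $u<0$ on $(-\infty,\xi)$. Hence $u'''(\xi)>0$, which is the inequality $1-\theta<t^3$.
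\end{proof}

\begin{proposition}\label{prop:upper}
If $\xi$ is good and $\psi''(\xi)^2>4\psi'(\xi)$, then $\psi''(\xi)<\beta(\tau(\xi))$.
\end{proposition}

\begin{proof}
Suppose that $\psi''\ge\beta(\tau)$. Then $\psi''\ge3$, and so
\begin{equation}
    \psi'=m+\frac{(\psi'')^2}{4\theta}>-4\tau+\frac9{4(1-\tau^3)}>0,
\end{equation}
because $\tau(1-\tau^3)\le\frac34\cdot4^{-1/3}<\frac9{16}$. Choose $t_1\ge1$ with $\beta(t_1)=\psi''$. The left side of~\eqref{eq:t-equation} equals $(\psi'')^2/4>\psi'$ at $t=0$, and it equals $t_1^{-2}-t_1\le0<\psi'$ at $t=t_1$. So~\eqref{eq:t-equation} has a solution $t\in(0,t_1)$. Lemma~\ref{lem:second-contact} gives $\tau<t<t_1$ and
\begin{equation}
    \beta(t)>\psi''\ge\max\{\beta(\tau),\beta(t_1)\}.
\end{equation}
This contradicts the convexity of $\beta$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:gaussian}}\label{sec:proof}

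\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every real number is good. Let $\omega:=(\psi'')^2/4-\psi'$. By Lemma~\ref{lem:tail}, as $x\to+\infty$,
\begin{equation}\label{eq:start}
    1-\theta\sim\frac1{x^3},\qquad \tau\sim\frac1x,\qquad \omega\sim\frac2x,\qquad
    m=-\omega-\frac{(\psi'')^2}4\cdot\frac{1-\theta}\theta\sim-\frac3x.
\end{equation}
So all large $x$ are good. Let $J=(\xi_0,\infty)$, with $\xi_0\ge-\infty$, be the largest open half-line of good points.

On $J$, Proposition~\ref{prop:contact} gives $\theta'>0$, and hence $\tau'<0$. Moreover, $\omega'=-(1-\theta)\psi''<0$ on $J$ and $\omega\to0$ at $+\infty$, so $\omega>0$ on $J$. Proposition~\ref{prop:upper} thus applies throughout $J$, and it gives $0<\tau\psi''<2+\tau^3$. Differentiating~\eqref{eq:parameters}, we find
\begin{equation}
    m'=\frac{(\psi'')^2}{4\theta^2}\,\theta'
      =\frac{3(\tau\psi'')^2}{4(1-\tau^3)^2}\,(-\tau')
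      \le\frac{3(2+\tau^3)^2}{4(1-\tau^3)^2}\,(-\tau')
      =-\left(3\tau+\frac{9\tau^4}{4(1-\tau^3)}\right)'.
\end{equation}
Both $m$ and $\tau$ tend to zero at $+\infty$. Integrating from $x$ to $+\infty$ therefore yields
\begin{equation}\label{eq:m-small-tau}
    -m\le\tau\left(3+\frac{9\tau^3}{4(1-\tau^3)}\right)\qquad\text{on }J.
\end{equation}
Where $\tau^3\le1/4$, this gives $-m\le\frac{15}4\tau$. Where $\tau^3>1/4$, Proposition~\ref{prop:contact} gives $-m<a_1<4^{1/3}a_1\tau$, and $4^{1/3}a_1<1.6\times2.34<\frac{15}4$. Consequently,
\begin{equation}\label{eq:improved}
    m\ge-\frac{15}4\,\tau\qquad\text{on }J,
\end{equation}
which is a strict improvement of the condition in~\eqref{eq:good}.

Suppose that $\xi_0$ is finite. Since $\theta$ is increasing on $J$, we have $0\le\theta(\xi_0)<1$. The inequality $m>-a_1$ on $J$ can be written as $(\psi'')^2<4\theta(\psi'+a_1)$. Letting $x\downarrow\xi_0$ and using $\psi''(\xi_0)>0$, we see that $\theta(\xi_0)>0$. Thus $m$ and $\tau$ are continuous at $\xi_0$, and~\eqref{eq:improved} shows that $\xi_0$ is good. The set of good points is open, so this contradicts the maximality of $J$. Hence $J=\R$.

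We have proved that $0<\psi'''<2$ and $\psi^{(4)}>0$ on $\R$. By~\eqref{eq:scaling}, this is~\eqref{eq:v-main}. It follows that $\kappa''(x)=v''(x)+v''(-x)>0$ and that
\begin{equation}\label{eq:kappa-prime}
    0<\kappa'(x)=v'(x)-v'(-x)<4,\qquad x>0.
\end{equation}
As $\kappa$ is even, $\kappa(0)<\kappa(x)<\kappa(0)+4|x|$ for $x\ne0$. Next, $v(x)-4x$ is strictly decreasing, and it tends to zero at $+\infty$ by~\eqref{eq:tail}. So $v(x)>4x$, and together with $v>0$ this gives $\kappa(x)>4|x|$. This proves~\eqref{eq:kappa-main}. Finally, $\kappa(0)=2^{5/3}\psi''(0)$, and $G^{(j)}(0)=(-1)^jI_j/(2\pi)$ by~\eqref{eq:inversion}. This gives~\eqref{eq:constant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaussian}]
Part (i) restates $\inf\kappa=\sigma_0^{-2}$. Parts (ii) and (iii) follow from~\eqref{eq:kappa-prime} by standard crossing arguments, which we include.

For (ii), let $V=-\log f$. Then $V'(0)=0$, and $V'$ is convex on $[0,\infty)$ by~\eqref{eq:kappa-prime}. Suppose that $\Phi^{-1}\circ F$ is not convex on $[0,\infty)$. Raising a suitable chord slightly, we find $\ell(x)=ax+b$ with $a>0$ such that $\Delta:=F-\Phi\circ\ell$ takes the signs $-,+,-$ at three successive points of $(0,\infty)$. Since $\Delta$ tends to zero at $+\infty$, its derivative takes the signs $+,-,+$ at successive points. Now $\Delta'$ has the same sign as
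\begin{equation}
    H:=\frac{\ell^2}2-V+\log\frac{\sqrt{2\pi}}a,
\end{equation}
and $H'=a\ell-V'$ is concave on $[0,\infty)$, with $H'(0)=ab$. If $b\ge0$, then $H'$ starts from a nonnegative value and later takes the signs $-,+$, which contradicts concavity. If $b<0$, then $\Delta(0)>0$, so $H$ takes the signs $-,+,-,+$. Then $H'$ takes the signs $+,-,+$, which again contradicts concavity. Therefore $\Phi^{-1}\circ F$ is convex on $[0,\infty)$. Its inverse $T:=F^{-1}\circ\Phi$ is odd, increasing, and concave on $[0,\infty)$. The Lipschitz constant of $T$ is thus $T'(0)=1/(\sqrt{2\pi}f(0))$.

For (iii), let $\zeta$ be standard normal, so that $T(\zeta)$ has the law of $Z$. Put $\sigma^2=\Var(Z)$. The ratio $T(z)/z$ is nonincreasing on $(0,\infty)$, and $\E[T(\zeta)^2-\sigma^2\zeta^2]=0$. Hence there is $z_0>0$ such that $T(z)^2-\sigma^2z^2$ is nonnegative for $|z|\le z_0$ and nonpositive for $|z|\ge z_0$. The function $\chi(t)=\cosh(s\sqrt t)$ is convex on $[0,\infty)$, so
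\begin{equation}
    \chi(T(z)^2)-\chi(\sigma^2z^2)
    \le\chi'(T(z)^2)\bigl(T(z)^2-\sigma^2z^2\bigr)
    \le\chi'(T(z_0)^2)\bigl(T(z)^2-\sigma^2z^2\bigr).
\end{equation}
Taking expectations at $z=\zeta$ gives $\E e^{sZ}=\E\chi(Z^2)\le\E\chi(\sigma^2\zeta^2)=e^{s^2\sigma^2/2}$.
\end{proof}

\begin{remark}[Order four is the last]
No derivative of $\log g$ or $\log f$ of order five or more has a constant sign on $\R$. Indeed, suppose that $w$ is bounded and $w^{(r)}\ge0$ for some $r\ge2$. The finite differences of $w$ of order $r-2$ are bounded and convex, hence constant. So $w$ is a bounded polynomial, that is, a constant. By Theorem~\ref{thm:main}, the functions $\pm v'$ and $\pm\kappa'$ are bounded and not constant.
\end{remark}

\begin{remark}[General sums of exponentials]\label{rem:general-rates}
Convexity of the curvature does not hold for arbitrary sums of independent exponential variables. Let $E_0,E_1,\ldots$ be independent standard exponentials, and let $p_n$ be the density of $E_0+n^{-1/2}\sum_{j=1}^n(E_j-1)$. Its characteristic function is bounded in modulus by $(1+t^2/n)^{-n/2}$, which decreases in $n$. By Fourier inversion, $p_n$ converges to $p(x)=e^{1/2-x}\Phi(x-1)$, together with each derivative. The function $-(\log p)''$ is bounded and not constant, so its second derivative is negative somewhere. The same is then true of $-(\log p_n)''$ for large $n$.
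\end{remark}

\end{document}
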